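# A short proof that the stationary invasion tree and the box tree are Poisson incipient infinite clusters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry, Griffiths and Kang built two trees on $\mathbb Z$ from one Poisson process in the half-plane. Their main theorem says that both are distributed as the Poisson incipient infinite cluster and that neither determines the other. We give a short, self-contained proof for the same two trees. Mass transport reduces the problem to the descendants of a single vertex. For the box tree, the law of these descendants is one integral in which hook lengths cancel. We also deduce their local limit theorem and correct their third theorem.

## 1. Introduction

Write $\mathrm{PGW}(y)$ for the Galton–Watson tree with Poisson$(y)$ offspring. The *Poisson incipient infinite cluster* (IIC) is a one-way infinite path, rooted at its first vertex, in which each vertex is the root of an independent $\mathrm{PGW}(1)$ tree. Let $\mathcal P$ be a Poisson process of intensity 1 on $\mathbb R\times[0,\infty)$.

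**Theorem 1** ([AGK, Theorem 1]). *There are a.s. distinct trees $T=T(\mathcal P)$ and $T'=T'(\mathcal P)$ with vertex set $\mathbb Z$ such that:*

- *(a) in $T$ there is a.s. a unique infinite path from each vertex, and it goes rightward;*
- *(b) in $T'$ there is a.s. a unique infinite path from each vertex, and it goes leftward;*
- *(c) neither tree is a factor of the other, that is, a.s. equal to a function of it;*
- *(d) $U(\mathcal P+n)=U(\mathcal P)+n$ for $U\in\{T,T'\}$ and $n\in\mathbb Z$;*
- *(e) each tree, rooted at any $n\in\mathbb Z$, is distributed as the IIC.*

*One may take $T$ to be the box tree and $T'$ the stationary invasion tree.*

### The two trees

*Column $n$* is the set $[n,n+1)\times[0,\infty)$. A point $(x,y)$ has *height* $y$, and is *left of $n$* if $x<n$. Almost surely the heights in $\mathcal P$ are distinct and none equals 1.

Fix $m\in\mathbb Z$. At steps $n=m+1,m+2,\dots$, *use* the lowest unused point $p_n^m$ of $\mathcal P$ in columns $m,\dots,n-1$, and join $n$ to the index of its column. This gives a tree $I_m$ on $\{m,m+1,\dots\}$. It is the invasion percolation cluster of the Poisson-weighted infinite tree (PWIT), with vertices numbered in order of invasion. The heights in column $n$ are the weights of the edges from $n$ to its children in the PWIT.

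We shall see that $p_n^m$ equals a fixed point $p_n$ for all sufficiently negative $m$. Let $h_n$ be the height of $p_n$, and put
$$\alpha(n)=\text{the index of the column of }p_n,\qquad \beta(n)=\min\{k>n:h_k>h_n\}.$$
The *stationary invasion tree* has edges $\{n,\alpha(n)\}$. The *box tree* has edges $\{n,\beta(n)\}$. The remark in Section 4 checks that this agrees with the definition by nested boxes in [AGK].

### Previous work

The only proof I know for these two trees is the original one, which runs through Sections 2–4 of the 40-page paper [AGK].

- For the invasion tree, it finds the laws of the ponds and of the forward maximal process of $I_0$. It transfers them to a backward maximum process by Poisson duality, and then adds the missing descendants.
- For the box tree, it uses two ballot theorems, an induction over conditioned trees and an identity for sums over permutations.
- For (c), it refers to a figure.

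Two general results are relevant. Aldous [A] showed that a fringe distribution determines an invariant infinite tree; see also [BHK]. Baccelli and Roy Choudhury [BR] identified the record graph of a centred skip-free random walk as an eternal Galton–Watson tree, which in the Poisson case is the IIC. Neither result identifies the two trees above.

### What is new

The contribution is the proof. It uses no ponds, maximal processes, duality, ballot theorems, Cayley formula or conditioned trees.

1. One lemma, a case of Aldous's principle proved here in a few lines, handles both trees. It makes rigorous a heuristic stated in [AGK, §4.2]. It also gives the existence statement in Theorem 1 almost at once (Section 2).
2. The box tree is identified by an explicit density and a cancellation of hook lengths (Proposition 5). This is the main new step.
3. Part (c) gets a complete proof by moving two points (Section 5).

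Section 6, which is not needed for Theorem 1, treats the other two theorems in the introduction of [AGK].

Besides basic facts about random walks and branching processes, we use only the Mecke formula [LP, Theorem 4.4]. It states that for measurable $F\ge0$,
$$\mathbf E\sum_{z_1,\dots,z_n\in\mathcal P\text{ distinct}}F(z_1,\dots,z_n;\mathcal P)=\int \mathbf E\,F(z_1,\dots,z_n;\mathcal P\cup\{z_1,\dots,z_n\})\,dz_1\cdots dz_n .$$

**Notation.** Let $\xi_n^y$ be the number of points of height at most $y$ in column $n$. Define a two-sided random walk by $S^y_0=0$ and $S^y_{n+1}-S^y_n=\xi^y_n-1$. It has drift $y-1$, and its steps are at least $-1$. We omit the superscript when $y=1$. The walk $S$ is a.s. unbounded above and below in both time directions.

## 2. The descendants of one vertex determine the law

A *parent map* is a random map $f:\mathbb Z\to\mathbb Z$ that is a shift-equivariant function of $\mathcal P$, and has either $f(n)>n$ for all $n$ or $f(n)<n$ for all $n$. Its graph, with edges $\{n,f(n)\}$, has no cycles. Let $D_f(n)$ be the tree formed by $n$ and its descendants, rooted at $n$.

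**Lemma 2.** *Suppose that the graph of $f$ is a.s. connected and that $D_f(0)$ is $\mathrm{PGW}(1)$. Then the graph, rooted at any $n$, is distributed as the IIC. Its only infinite path from $n$ is $n,f(n),f^2(n),\dots$.*

*Proof.* Write $D=D_f$. All the trees $D(n)$ are a.s. finite. A path that steps from a parent to a child is trapped in one of them, which gives the last assertion.

Let $v$ be a vertex at depth $k$ in a rooted tree $t$. Deleting the $k$ edges between $v$ and the root leaves a list $c(t,v)$ of $k+1$ rooted trees, starting with the one rooted at $v$. For $F\ge0$, split according to the value $j$ of $f^k(0)$ and shift by $-j$:
$$\begin{aligned}
\mathbf E\,F\big(c(D(f^k(0)),0)\big)
&=\sum_{j}\mathbf E\big[F(c(D(0),-j));\ f^k(-j)=0\big]\\
&=\mathbf E\sum_{v\in D(0)\text{ at depth }k}F(c(D(0),v)).
\end{aligned}$$
A Poisson(1) variable $N$ satisfies $d\,\mathbf P(N=d)=\mathbf P(N=d-1)$. So summing over the children of the root of a $\mathrm{PGW}(1)$ tree, and cutting off the chosen child, gives the law of two independent $\mathrm{PGW}(1)$ trees. Apply this $k$ times, each time in the piece just cut off. The last expectation becomes $\mathbf EF(\tau_0,\dots,\tau_k)$, with the $\tau_i$ independent $\mathrm{PGW}(1)$ trees.

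Thus the trees hanging from $0,f(0),f^2(0),\dots$ are independent $\mathrm{PGW}(1)$ trees. By connectedness they cover $\mathbb Z$. Stationarity gives the same law at every root. ∎

**Proof of Theorem 1 without its last sentence.** We use the classical depth-first coding of trees, as in [BR]. Put $f(n)=\max\{j<n:S_j\le S_n\}$. Let $a^+$ be the first time after $a$ at which $S$ equals $S_a-1$.

The integers that $f$ maps into $[a,a^+)$ are exactly those in $(a,a^+)$. Hence $D_f(a)$ has vertex set $[a,a^+)$. Any finite interval $J$ lies in such a set: take the last $a<\min J$ with $S_a<\min_JS$. So the graph is connected.

Since $S_1=\xi_0-1$, the interval $[1,0^+)$ splits into $\xi_0$ consecutive intervals of the form $[c,c^+)$. These carry the branches of $D_f(0)$. By the strong Markov property, given $\xi_0$ the branches are independent copies of $D_f(0)$. So $D_f(0)$ is $\mathrm{PGW}(1)$, and Lemma 2 gives a tree $T'$ satisfying (b), (d) and (e).

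Let $T$ be the mirror-image construction applied to the counts $\xi^2_n-\xi^1_n$. It satisfies (a), (d) and (e). The two trees are independent and neither is deterministic, which gives (c). They are distinct by (a) and (b). ∎

The real content of Theorem 1 is that the box tree and the invasion tree work. Sections 3–5 prove this.

## 3. Construction of the two trees

The following is Loynes's construction of a stationary queue [L].

**Lemma 3.** *Almost surely, for every $n$, the point $p_n^m$ is eventually constant as $m\to-\infty$. The limits have these properties.*

- *(P1) $p_n$ is the lowest point left of $n$ that is not among the $p_j$ with $j<n$. It is a function of the points left of $n$.*
- *(P2) $h_n<1$ for all $n$, and $\limsup h_n=1$ both as $n\to\infty$ and as $n\to-\infty$.*
- *(P3) $n\mapsto p_n$ is a bijection onto the points of height less than 1, and $h_0$ is uniform on $(0,1)$.*

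*Proof.* Let $h_n^m$ be the height of $p^m_n$. Fix $y$, and let $Q_n$ count the points of $[m,n)\times[0,y]$ still unused after step $n$, so $Q_m=0$. At step $n$ there are $Q_{n-1}+\xi^y_{n-1}$ such points available, and $h_n^m>y$ exactly when there are none. Hence $Q_n=\max(Q_{n-1}+\xi^y_{n-1}-1,0)$, and by induction $Q_n=S^y_n-\min_{m\le j\le n}S^y_j$. Therefore
$$h^m_n>y\iff S^y_n<S^y_j\ \text{ for all } j\in[m,n).\tag{1}$$

In particular, $h_n^m$ can only decrease as $m$ decreases. Since $S_j\le S_n$ for some $j<n$, there is a rational $y<1$ with $h_n^m\le y$ for all sufficiently negative $m$. By the law of large numbers, there is $m_0<n$ such that $S^y_n<S^y_j$ for all $j<m_0$. The same inequalities then hold at every level below $y$. So at all levels up to $y$, condition (1) is the same for all $m\le m_0$. Thus $h_n^m$, and with it $p_n^m$, is eventually constant, and $h_n<1$.

A given point can be used before step $n$ only at finitely many steps, and all of these stabilise. So the greedy rule passes to the limit, giving (P1).

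For rational $y<1$, the walk $S^y$ travels from $+\infty$ to $-\infty$. Its first visit to any level is a time $n$ with $h_n>y$, by (1). This gives (P2).

By (P2), any point of height less than 1 is left of some $n$ and lower than $p_n$. By (P1) it is used, which gives the bijection. Finally, for $y<1$, shifting gives
$$\mathbf P(h_0\le y)=\sum_j\mathbf P(h_0\le y,\ \alpha(0)=-j)=\sum_j\mathbf P(h_j\le y,\ \alpha(j)=0)=\mathbf E\,\xi_0^y=y.\qquad∎$$

So $\alpha$ and $\beta$ are parent maps, and (d) holds. Also, by (P1),
$$a<n\ \text{ and }\ h_a>h_n\quad\Longrightarrow\quad\alpha(n)\ge a,\tag{2}$$
since otherwise $p_n$ would have been preferred to $p_a$ at step $a$.

**Both graphs are connected.** Let $J$ be a finite interval of integers. By (P2), there are nearest integers $a$ to its left and $b$ to its right with $h_a,h_b>\max_Jh$. For $a<n<b$ we have $h_n<\min(h_a,h_b)$, so $a\le\alpha(n)<n<\beta(n)\le b$. Hence all of $J$ descends from $a$ under $\alpha$, and from $b$ under $\beta$.

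## 4. Both descendant trees are PGW(1)

An ordered $\mathrm{PGW}(1)$ tree equals a given finite ordered tree with probability $\prod_v e^{-1}/d_v!$, where $d_v$ is the number of children of $v$. An unordered rooted tree $t$ with $n$ vertices has $\prod_vd_v!/|\mathrm{Aut}\,t|$ distinct orderings, where $\mathrm{Aut}\,t$ is its group of root-preserving automorphisms. So
$$\mathbf P(\mathrm{PGW}(1)\cong t)=\frac{e^{-n}}{|\mathrm{Aut}\,t|}.\tag{3}$$
These probabilities sum to 1, so it suffices to match them on finite trees.

The first proposition is the warm-up observation of [AGK, §4.2].

**Proposition 4.** *$D_\alpha(0)$ is $\mathrm{PGW}(1)$.*

*Proof.* By (P3), vertex $n$ has exactly $\xi_n$ children. Order siblings by their indices, and reveal the columns from left to right. Just before column $n$ is revealed, we know by (P1) whether $n$ belongs to $D_\alpha(0)$, and in which position. Its number of children is a Poisson(1) variable independent of everything revealed so far. This is an exploration of a Galton–Watson tree.

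In detail, fix a finite ordered tree $t$ and start with capital 1. At each successive vertex of $D_\alpha(0)$, bet everything at fair odds that it has as many children as the corresponding vertex of $t$. Stop at the first loss or after $|t|$ wins. The final capital is $\prod_v(e\,d_v!)$ if $D_\alpha(0)=t$, and 0 otherwise. Its mean is 1, so $\mathbf P(D_\alpha(0)=t)=\prod_ve^{-1}/d_v!$. ∎

**Proposition 5.** *$D_\beta(0)$ is $\mathrm{PGW}(1)$, as an unordered rooted tree.*

*Proof.* Let $\ell_n=\max\{j<n:h_j>h_n\}$. The integers that $\beta$ maps into $(\ell_n,n]$ are exactly those in $(\ell_n,n)$. So $D_\beta(n)$ has vertex set $(\ell_n,n]$. Fix a rooted tree $t$ with $n$ vertices. By stationarity it suffices to compute $\mathbf P(D_\beta(n)\cong t)$, and this event forces $\ell_n=0$.

Let $\mathbf y=(y_1,\dots,y_n)$ be distinct numbers in $(0,1)$, of which $y_n$ is the largest. Let $\mathsf t(\mathbf y)$ be the tree on $\{1,\dots,n\}$ in which the parent of $i<n$ is the next index with a larger entry. Let $l_i$ be the previous index with a larger entry, or 0 if there is none. As above, the subtree at $i$ has vertex set $(l_i,i]$. When $\ell_n=0$, we have $D_\beta(n)=\mathsf t(h_1,\dots,h_n)$.

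*Step 1: the density of the heights.* Let $z_i=(x_i,y_i)$, $1\le i\le n$, be points of $\mathcal P$, with $\mathbf y$ as above. We claim that $\ell_n=0$ and $(p_1,\dots,p_n)=(z_1,\dots,z_n)$ if and only if

- (i) $h_0>y_n$;
- (ii) $l_i\le x_i<i$ for every $i$;
- (iii) $\mathcal P$ has no other point in $[0,n)\times[0,y_n]$.

For necessity, (i) is immediate and (ii) follows from (2). By (P1), any point of the rectangle lower than $p_n$ is used at one of the steps $1,\dots,n-1$, which gives (iii).

For sufficiency, suppose that $p_j=z_j$ for $1\le j<i$. By (i) and (P1), no point left of 0 with height at most $y_n$ remains at step $i$. By (iii), the available points of height at most $y_n$ are therefore among $z_i,\dots,z_n$. The point $z_i$ is available, by (ii). A lower point $z_k$ with $k>i$ is not, because $x_k\ge l_k\ge i$. So $p_i=z_i$. By induction this holds for all $i$, and then (i) gives $\ell_n=0$.

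Now apply the Mecke formula. Condition (i) concerns only points left of 0, and has probability $1-y_n$. Condition (iii) contributes an independent factor $e^{-ny_n}$. Integrating $x_i$ over the range (ii) gives $i-l_i$. Hence, on the event $\ell_n=0$, the vector $(h_1,\dots,h_n)$ has density
$$(1-y_n)\,e^{-ny_n}\prod_{i=1}^n(i-l_i).\tag{4}$$
When $\mathsf t(\mathbf y)\cong t$, the product equals $\prod_{v\in t}|t_v|$, where $t_v$ is the subtree of $t$ at $v$.

*Step 2: the product cancels.* Consider labellings of $t$ by distinct numbers in $(0,1)$ that decrease away from the root. Let $V_t(y)$ be the volume of the set of those with root label $y$. Then $V_t(y)=\prod_c\int_0^yV_{t_c}(s)\,ds$, where $c$ runs over the children of the root. Induction gives the hook length formula for trees [K]:
$$V_t(y)=\frac{y^{n-1}}{\prod_{v\ne\text{root}}|t_v|}=\frac{n\,y^{n-1}}{\prod_{v\in t}|t_v|}.\tag{5}$$

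Each such labelling can be listed in exactly one way as a sequence $\mathbf y$ for which $\mathsf t(\mathbf y)$, labelled by the entries, is the given labelled tree. Namely, list the branches in decreasing order of their top labels, each one recursively, and then list the root. This map from labellings onto $\{\mathbf y:\mathsf t(\mathbf y)\cong t\}$ is $|\mathrm{Aut}\,t|$-to-one. Locally it is a permutation of coordinates. So (4) and (5) give
$$\mathbf P(D_\beta(n)\cong t)=\frac1{|\mathrm{Aut}\,t|}\int_0^1 n\,y^{n-1}(1-y)e^{-ny}\,dy=\frac{\big[(ye^{-y})^n\big]_0^1}{|\mathrm{Aut}\,t|}=\frac{e^{-n}}{|\mathrm{Aut}\,t|}.$$
This is (3). ∎

Lemma 2 now gives (a), (b) and (e) for the box tree $T$ and the invasion tree $T'$. By (a) and (b), the trees are a.s. distinct.

**Remark (boxes).** In [AGK], the box $B_n$ is the longest rectangle $[j,n)\times[0,h_n]$, with $j\in\mathbb Z$, that contains exactly $n-j$ points. The parent of $n$ is the first $k>n$ with $B_n\subseteq B_k$. By Step 1, the choice $j=\ell_n$ gives exactly $n-j$ points. By (1), applied at $\ell_n$ with $y=h_n$, every smaller $j$ gives fewer than $n-j$. So $B_n=[\ell_n,n)\times[0,h_n]$. The inclusion $B_n\subseteq B_k$ requires $h_k>h_n$, and it holds for $k=\beta(n)$ because $\ell_{\beta(n)}\le\ell_n$. So the two definitions agree.

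For related finite correspondences between parking, Prim's order and labelled Cayley trees, see [CL, BM, MW].

## 5. Neither tree is a factor of the other

Like [AGK, Figure 2], we compare three configurations. Let $R=[0,3)\times[0,\frac12]$. Condition on $\mathcal P\setminus R$, and suppose that $h_0>\frac12$. This event has probability $\frac12$ and is determined by $\mathcal P\setminus R$.

Consider the following three events, in each of which $R$ contains exactly two points. Each has positive conditional probability.

| Event | Column of lower point | Column of higher point | $\alpha(2)$ | $\beta(1)$ |
|---|---|---|---|---|
| A | 0 | 0 | 0 | 2 |
| B | 0 | 1 | 1 | 2 |
| C | 1 | 0 | 1 | 3 |

By (P1), no point left of 0 with height at most $\frac12$ remains after step 0. So on each event, steps 1 and 2 use the two points of $R$. Consequently all the other $p_n$ are determined by $\mathcal P\setminus R$, and
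$$h_1,h_2\le\tfrac12<h_0,h_3 .$$
This gives the last two columns of the table. It also shows that all other values of $\alpha$ and $\beta$ are constant on $A\cup B\cup C$.

Thus A and B give the same $T$ but different $T'$, so $T'$ is not a.s. a function of $T$. Likewise B and C give the same $T'$ but different $T$. This proves (c) and completes the proof of Theorem 1. ∎

## 6. The other two theorems of [AGK]

### The local limit

**Corollary 6** ([AGK, Theorem 2]). *The invasion cluster of the PWIT, rooted at the vertex invaded at step $n$, converges to the IIC in the local weak sense as $n\to\infty$.*

*Proof.* This rooted tree has the law of $I_{-n}$ rooted at 0. So it suffices to show that, a.s., each vertex $i$ has the same neighbours in $I_m$ as in $T'$ for all sufficiently negative $m$.

By Lemma 3, the parent of $i$ stabilises. So do the finitely many steps that use the points of column $i$ below height 1. Choose a rational $y>1$ below all other points of that column. Since $S^y$ has positive drift, every sufficiently negative $m$ satisfies $S^y_m\le S^y_k$ for all $k>i$. Then (1) gives $h^m_k\le y$ for all $k>i$, so none of those other points is used. ∎

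### The forward maximal process

Let $u_1,u_2,\dots$ be the infinite path from the root of the invasion cluster. Let $W_i$ be the largest weight on this path beyond $u_i$. Theorem 3 of [AGK] asserts that, for some continuous decreasing bijection $q:[1,\infty)\to(0,1]$:

- (I) $(q(W_i))$ is distributed as the sequence $(M_i)$ of running maxima of independent uniform variables;
- (II) given $(W_i)$, the trees hanging from the $u_i$ are independent $\mathrm{PGW}(q(W_i))$ trees.

Assertion (I) is false as printed. The correct statement below agrees with the results in [AGK, §3.3]. Its proof is the usual backbone recursion; compare [AGHS, MPR].

Let $\theta(y)$ be the survival probability of $\mathrm{PGW}(y)$, so that $1-\theta=e^{-y\theta}$. Put $q(y)=y(1-\theta(y))$. We use the standard facts that $q$ is a continuous decreasing bijection $[1,\infty)\to(0,1]$, and that $\mathrm{PGW}(y)$ conditioned to be finite is $\mathrm{PGW}(q(y))$.

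**Proposition 7.** *Assertion (II) holds with this $q$. The sequence $(W_i)$ is a Markov chain with $\mathbf P(W_1\le y)=\theta(y)$. From $y$ it stays put with probability $q(y)$, and otherwise jumps according to the law $d\theta/\theta(y)$ on $(1,y)$. Assertion (I) fails for every injective map.*

*Proof.* For a vertex $v$ of the PWIT, let $C_y(v)$ be the tree of descendants reached from $v$ along edges of weight at most $y$. Put $W(v)=\inf\{y:C_y(v)\text{ is infinite}\}$, which has distribution function $\theta$. Then
$$W(v)=\min_c\max(w_c,W(c)),$$
where $c$ runs over the children of $v$ and $w_c$ is the weight of the edge $vc$.

The pairs $(w_c,W(c))$ form a Poisson process of intensity $dw\,d\theta$. Their maxima have intensity $(y\theta'(y)+\theta(y))\,dy$. The first term comes from $w_c<W(c)=y$, and the second from $W(c)<w_c=y$. Differentiating $1-\theta=e^{-y\theta}$ gives $y\theta'/(y\theta'+\theta)=q$. So there is a unique minimising child $c^*$, and given $W(v)=y$ the following hold.

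- With probability $q(y)$ we have $W(c^*)=y$. Otherwise $w_{c^*}=y$, and $W(c^*)$ has law $d\theta/\theta(y)$ on $(1,y)$. The subtree at $c^*$ is a PWIT conditioned only on $W(c^*)$.
- Independently, the other children form the original Poisson process restricted to $\max(w_c,W(c))>y$. The number with $w_c\le y$ is Poisson$(q(y))$, and their trees $C_y(c)$ are independent and conditioned to be finite. So the tree $G(v)$ obtained from $C_y(v)$ by removing the branch at $c^*$ is $\mathrm{PGW}(q(y))$.

Follow minimising children from the root to get a path $u_1,u_2,\dots$. The values $W(u_i)$ and the trees $G(u_i)$ have the claimed joint law. Since $q<1$ on $(1,\infty)$, the chain leaves each state. Hence $W(u_i)$ is the largest weight on the path beyond $u_i$, and it is attained.

Once the invasion has reached $u_i$, a path edge of weight at most $W(u_i)$ is always available. So the invasion never leaves the union of the path and the trees $G(u_i)$. These trees are finite, so it takes the whole path. It must exhaust $G(u_i)$ before taking the path edge of weight $W(u_i)$. Thus the cluster is exactly this union, and $W_i=W(u_i)$.

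Finally, $q>1-\theta$ on $(1,\infty)$, so
$$\mathbf P(W_2=W_1)=\int q\,d\theta>\int(1-\theta)\,d\theta=\tfrac12=\mathbf P(M_2=M_1).$$
An injective map preserves the event $\{W_2=W_1\}$, so (I) is impossible. ∎
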